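\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}{Remark}

\def\la{\lambda}
\def\e{\epsilon}
\def\th{\theta}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\bor{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\fA{\mathfrak{A}}
\def\ss{\mathsf{s}}
\def\av#1{\langle #1\rangle}

\begin{document}

\begin{abstract}
We prove that the divergent series giving the general solution and the
adiabatic invariants of a nonlinear system with one fast angle are Borel
summable, and that their sums are exact solutions and exact invariants. The
frequency may depend on the slow variables. For a Hamiltonian oscillator with
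slowly varying parameters it suffices that the coefficients be analytic and
bounded in a strip; for an arbitrary system we also ask for integrable decay.
Without decay the Borel transforms still continue along the whole real axis,
with at most Gaussian growth, and this rate is attained. The examples include
the nonlinear pendulum and a two-parameter family of solutions of the first
Painlev\'e equation.
\end{abstract}

\title[Borel summation of nonlinear adiabatic invariants]
{Borel summation of adiabatic invariants of nonlinear one-frequency systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

A system with one fast angle has formal first integrals, which are power series
in the ratio $\e$ of the two time scales \cite{Kruskal}. For analytic systems
these series, usually divergent, are of Gevrey class one \cite{RS}. They yield
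functions conserved up to exponentially small errors \cite{Neishtadt,RS}, with
an exponent governed by the averaged flow in complex time \cite{Treschev}.
Costin, Dupaigne and Kruskal \cite{CDK} obtained more for the linear equation
\begin{equation}\label{lin}
\psi''+(\e^{-2}-V(\tau,\e))\psi=0 .
\end{equation}
If $V$ is analytic in a vertical strip and decays integrably there, then the
formal solutions and the adiabatic invariant are Borel summable, and the sum of
the latter is exactly conserved.

Here we prove the corresponding statements for nonlinear systems, with any
number of slow variables and a frequency that depends on them. For Hamiltonian
oscillators with one degree of freedom we need no decay.

The linear theory is by now very general; see \cite{DLS,Nemes,Nemes2} and
especially \cite{NikWKB}, which covers situations without decay. For nonlinear
equations, summability in $\e$ is known for the power series solutions that
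contain no constants of integration \cite{KK,NikNL,ALM}. In mechanical terms
these are the motions with no fast oscillation. It is also indicated in
\cite{CDK} that nonlinear terms of lower order can be added to \eqref{lin}. For
oscillations whose frequency depends on their amplitude, the best general
result we know is the Gevrey estimate of \cite{RS}, which gives convergence of
the Borel transform near the origin only.

\centerline{*}

Put $\la=1/\e$, and let $\av{\cdot}$ be the mean over
$\th\in\TT=\RR/2\pi\mathbb Z$. We study
\begin{equation}\label{sys}
\frac{d\th}{d\tau}=\la\,\omega(w,\tau)+a(w,\th,\tau,\e),\qquad
\frac{dw}{d\tau}=b(w,\th,\tau,\e),\qquad \av{b}|_{\e=0}=0 .
\end{equation}
Here $w$ lies in an open set $\cN\subset\RR^m$ and $\tau$ in an open interval
$\cT\ni0$. The coefficients are real analytic near $\cP\times\{\e=0\}$, where
$\cP=\cN\times\TT\times\cT$, and $\omega>0$. The condition on $\av b$ is only a
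choice of coordinates: any one-frequency system satisfies it locally once the
initial values of the averaged motion are taken as slow variables. In
particular, an oscillator with slowly varying parameters has the form
\eqref{sys} in action--angle variables.

For $c\in\cN$ let
\[
x_c(\tau)=\int_0^\tau\omega(c,s)\,ds,\qquad
S_c=\{x\in\CC:\Re x\in x_c(\cT)\},
\]
and let $\tau_c$ be the inverse of $x_c$. With $x$ as time, the coefficients
become
\[
(\omega_c,a_c,b_c)(w,\th,x,\e)=
\frac{(\omega,a,b)(w,\th,\tau_c(x),\e)}{\omega(c,\tau_c(x))}.
\]
Vectors carry the maximum norm. Our standing assumption is the following.

\begin{itemize}
\item[(A)] There are $\rho,M>0$ such that, for each $c\in\cN$, the functions
$\omega_c,a_c,b_c$ extend holomorphically to
$\{|w-c|<\rho,\ |\Im\th|<\rho,\ x\in S_c,\ |\e|<\rho\}$ and are bounded there
by $M$.
\end{itemize}
For summability we add either one of two conditions.
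\begin{itemize}
\item[(H)] $m=1$ and \eqref{sys} is Hamiltonian: $\la\omega+a=\partial_w\cH$
and $b=-\partial_\th\cH$, where $\e\cH$ is real analytic and $2\pi$-periodic in
$\th$.
\item[(D)] There is a positive $g_0\in L^1(\RR)$ such that
$|b_c|\le g_0(\Im x)$ on the domain in (A), for all $c\in\cN$.
\end{itemize}

Averaging consists in finding a family of invariant cylinders
$w=W(c,\th,\tau)$, and on each of them an angle $\Theta(c,\th,\tau)$ whose
velocity $\la\Omega(c,\tau)$ does not depend on $\th$. The equations are
\begin{align}
(\la\omega+a)\,\partial_\th W+\partial_\tau W&=b,
 &\av W|_{\tau=0}&=c,\label{eqW}\\
(\la\omega+a)\,\partial_\th\Theta+\partial_\tau\Theta&=\la\Omega,
 &\av{\Theta-\th}&=0,\label{eqTh}
\end{align}
with $\omega,a,b$ evaluated at $w=W$, and with $W$ and $\Theta-\th$ periodic in
$\th$. They have unique formal power series solutions (see \S\ref{formal})
\[
\tilde W=c+O(\e),\qquad\tilde\Theta=\th+O(\e),\qquad
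\tilde\Omega=\omega(c,\tau)+O(\e).
\]
The formal inverse $\tilde J(w,\th,\tau)=w+O(\e)$ of $c\mapsto\tilde W$ is a
system of $m$ independent \emph{adiabatic invariants}.

Let $\alpha=\alpha_0\,d\th+\alpha_1\cdot dw$ be a one-form whose coefficients
are real analytic in $(w,\th,\e)$ near $\cN\times\TT\times\{0\}$, and put
\begin{equation}\label{loop}
\tilde\cI(c)=\av{\alpha_0(\tilde W,\th,\e)
+\alpha_1(\tilde W,\th,\e)\cdot\partial_\th\tilde W}\big|_{\tau=0}.
\end{equation}
If \eqref{sys} is Hamiltonian, with any number of degrees of freedom, and
$\alpha$ is its Liouville form at $\tau=0$, then $\tilde\cI\circ\tilde J$ is
\emph{Kruskal's invariant} \cite{Kruskal}. Under (H), with $\alpha=w\,d\th$, it
is $\tilde J$ itself.

\centerline{*}

Let $d(c,\tau)\in(0,\infty]$ be the distance from the segment $[0,x_c(\tau)]$
to $\partial S_c$.

\begin{Definition}
A series $\tilde f=\sum_{n\ge0}f_n(c,\th,\tau)\e^n$ with real analytic
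coefficients on $\cP$ is \emph{of Gaussian type} if
\begin{enumerate}
\item[(i)] $\bor\tilde f=\sum_{n\ge1}f_nt^{n-1}/(n-1)!$ converges for small
$t$, at each point of $\cP$;
\item[(ii)] $\bor\tilde f$ continues holomorphically to the strip
$|\Im t|<d(c,\tau)$;
\item[(iii)] $|\bor\tilde f|\le\cC e^{\cC|t|^2}$, with one constant $\cC$ as
long as $(c,\th,\tau,\Im t)$ stays in a compact subset of $\{|\Im t|<d\}$.
\end{enumerate}
It is \emph{Borel summable} if (iii) holds with $\cC e^{\cC|t|}$ on the right.
Its \emph{sum} is then $f=f_0+\int_0^\infty e^{-\la t}\bor\tilde f\,dt$, which
is defined on each compact subset of $\cP$ for small $\e>0$.
\end{Definition}

\begin{Theorem}\label{T1}
Assume {\rm(A)}. Then $\tilde W$, $\tilde\Theta-\th$, $\tilde\Omega$ and all
their partial derivatives are of Gaussian type.

If {\rm(H)} or {\rm(D)} holds as well, these series are Borel summable. Their
sums are smooth, may be differentiated term by term, and satisfy
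\eqref{eqW} and \eqref{eqTh} exactly. The general solution of \eqref{sys} is
\begin{equation}\label{gen}
w=W(c,\th,\tau),\qquad
\Theta(c,\th,\tau)=\phi+\la\int_0^\tau\Omega(c,s)\,ds ,
\end{equation}
in the following sense. Let $K\subset\cN$ be compact, let $\cT'\ni0$ be a
compact subinterval of $\cT$, and let $\e$ be small. Then \eqref{gen} defines a
solution on $\cT'$ for all $c\in K$ and $\phi\in\RR$, and every solution with
$w(\tau_0)\in K$ for some $\tau_0\in\cT'$ has this form, with
$c=w(\tau_0)+O(\e)$.
\end{Theorem}

\begin{Theorem}\label{T2}
Assume {\rm(A)}. Then $\tilde J$, $\tilde\cI\circ\tilde J$ and all their partial
derivatives are of Gaussian type.

If {\rm(H)} or {\rm(D)} holds as well, they are Borel summable, and the sums of
$\tilde J$ and $\tilde\cI\circ\tilde J$ are \textbf{exact invariants} of
\eqref{sys}. On the solution \eqref{gen} these sums equal, respectively, $c$ and
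the integral of $\alpha/2\pi$ over the loop $\th\mapsto(W(c,\th,0),\th)$.
\end{Theorem}

Both theorems are sharp in two respects, as Section~\ref{sing} shows: the strip
in the Borel plane cannot be widened, and under (A) alone Kruskal's invariant
can have a Borel transform as large as $e^{t^2/4}$.

In the following examples $s$ is the slow time, $\kappa=\kappa(s)>0$ is real
analytic, and $w$ is the action, up to a constant factor. The origin of $\tau$
may be placed at any point of $\cT$.

\begin{Corollary}\label{Cor}
Conditions {\rm(A)} and {\rm(H)}, and with them all conclusions of
Theorems~\ref{T1} and~\ref{T2}, hold in the following cases.
\begin{enumerate}
\item[(a)] \emph{The anharmonic oscillator}
$\e^2\psi_{ss}+\kappa\psi^{2n-1}=0$, $n\ge1$, with
$d\tau=\kappa^{1/(n+1)}ds$, provided $\kappa_\tau/\kappa$ is holomorphic and
bounded for $\Re\tau\in\cT$. Here $\cN\Subset(0,\infty)$ is arbitrary.
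\item[(b)] \emph{The pendulum} $\e^2\psi_{ss}+\kappa^2\sin\psi=0$, with
$d\tau=\kappa\,ds$ and $\cT$ bounded, provided that in an open vertical strip
containing $\overline\cT$ the functions $\kappa^{\pm1}$ are holomorphic and
bounded and $|\kappa-\kappa_\infty|\le g_0(\Im\tau)$, for some constant
$\kappa_\infty>0$ and some $g_0\in L^1$. Here $\cN\Subset(0,c_0)$, with
$c_0=c_0(\kappa,\cT)>0$.
\item[(c)] \emph{The first Painlev\'e equation} $\e^2\psi_{ss}=6\psi^2-s$, with
$\tau=\frac45s^{5/4}$, for oscillations about $\psi=-\sqrt{s/6}$. Here
$\cT=(\tau_1,\infty)$ with any $\tau_1>0$, and $\cN\Subset(0,c_0\tau_1)$ with an
absolute constant $c_0>0$.
\end{enumerate}
\end{Corollary}

In (b) and (c) the amplitude is restricted, but it does not shrink with $\e$.
Case (c) concerns modulated elliptic solutions with two free constants, whereas
\cite{KK,NikNL,ALM} treat solutions with none. Two-parameter formal solutions of
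elliptic type were constructed by other means in \cite{Iwaki}. The summability
conjecture made there is about an associated linear equation, and we do not
address it.

\begin{Remark}
The setting of \cite{CDK} is a case of (D). In \eqref{lin} put $\th'=\la$,
$\psi=\Re(we^{i\th})$ and $\e\psi'=\Re(iwe^{i\th})$, with $w\in\CC=\RR^2$. Then
$w'=-\frac i2\e V(w+\bar we^{-2i\th})$, and the hypotheses of \cite{CDK} give
(A) and (D) for bounded $\cN$. By uniqueness
$\tilde W=c\tilde\phi_1(\tau)+\bar ce^{-2i\th}\tilde\phi_2(\tau)$, so
Theorem~\ref{T1} sums the WKB solution
$e^{i\la\tau}(\tilde\phi_1+\overline{\tilde\phi_2})$. In action--angle variables
\eqref{lin} also satisfies (H), with $\cH=\la w-\e Vw\sin^2\th$, and then
boundedness of $V$ is enough.
\end{Remark}

\begin{Remark}\label{local}
On a bounded time interval some exact invariants always exist, for instance the
initial values. The content of Theorem~\ref{T2} is that the divergent series
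determines one, with no further choice. Under (H) we shall see that
$\av{\tilde W}=c$ for all $\tau$. The series are then independent of the origin
of $\tau$, and $d$ may be replaced by the distance from $x_c(\tau)$ to
$\partial S_c$.
\end{Remark}

\section{Proof of Theorem \ref{T1}}

As in \cite{CDK}, we integrate along characteristics in the Borel plane and
solve a fixed-point problem; our norm is a rescaling of one used there. The
treatment of $\la\partial_\th+\partial_x$ one Fourier mode at a time goes back
to Sauzin's work on the rapidly forced pendulum \cite{Sauzin}. Compared with the
finite systems of \cite{NikNL}, we have infinitely many modes, a derivative in
the nonlinearity, and a zero mode on which no factor $\e$ is gained. Moreover
the strip $S_c$ depends on $c$, so $c$ cannot be varied in a fixed complex
neighbourhood. We vary it at the scale $\e$ instead.

\subsection{Formal reduction to a fixed-point problem}\label{formal}
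Fix $c$, take $x=x_c(\tau)$ as time, and write $\omega,a,b$ for
$\omega_c,a_c,b_c$, so that $\omega(c,x)=1$. We suppress the arguments $\th,x$.
Put $b^0=b|_{\e=0}$ and $b^1=(b-b^0)/\e$. For a function $\Phi$ of $w$ let
\[
\Phi[z,z']=\int_0^1D_w\Phi(c+z'+\sigma(z-z'))\,d\sigma ,
\]
so that $\Phi(c+z)-\Phi(c+z')=\Phi[z,z'](z-z')$.

We look for $W=c+\e u$ with the more general normalisation
$\av u|_{x=0}=\zeta\in\CC^m$. Write $u=p+q$ with $p=\av u$, and set
\begin{align*}
A&=\la(\omega(W)-1)+a(W,\e)=\omega[\e u,0]\,u+a(W,\e),\\
B&=\la\big(b(W,\e)-b^0(c)\big)=b^0[\e u,0]\,u+b^1(W,\e).
\end{align*}
The differential equation in \eqref{eqW} becomes
\begin{equation}\label{equ}
(\la\partial_\th+\partial_x)u=\la b^0(c)+B-Aq_\th .
\end{equation}
Its mean is $p_x=G$, where $G=\av{B-Aq_\th}$. Since $p$ does not depend on
$\th$, both $b^0(c+\e p)$ and $(\omega(c+\e p)-1)q_\th$ have mean zero.
Subtracting them we obtain
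\begin{equation}\label{G}
G=\big\langle b^0[\e u,\e p]\,q+b^1(W,\e)
-\big(\omega[\e u,\e p]\,q+a(W,\e)\big)q_\th\big\rangle .
\end{equation}
The essential feature of \eqref{G} is that $p$ enters only through $\e p$. Under
(H) more is true: for every $u$,
\begin{equation}\label{G0}
G=\la\av{b-(\la\omega+a)W_\th}
=-\frac{\la}{\omega_*}\av{\partial_\th[\cH(W,\th,\tau,\e)]}=0,
\end{equation}
where $\omega_*=dx/d\tau$.

Let $\partial_\th^{-1}$ denote the primitive with mean zero, and put
\[
Tf=\sum_{n\ge0}\e^{n+1}(-\partial_x)^n\partial_\th^{-n-1}(f-\av f).
\]
Thus $Tf$ is the only formal series with mean zero that solves
$(\la\partial_\th+\partial_x)Tf=f-\av f$. With $q_0=\partial_\th^{-1}b^0(c)$,
equation \eqref{equ} and the normalisation are equivalent to
\begin{equation}\label{fix}
p=\zeta+\int_0^xG\,dx',\qquad q=q_0+T(B-Aq_\th-\partial_xq_0).
\end{equation}
The second equation determines the coefficient of $\e^n$ in $q$ from the lower
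coefficients of $p$ and $q$. By \eqref{G}, the first then determines the
coefficient of $\e^n$ in $p$. Hence there is a unique formal solution
$u=U(\zeta)$.

Next put $\Theta=\th+v$ and $\Omega=\omega_*(1+\e Y)$. Equation \eqref{eqTh}
reads $(\la\partial_\th+\partial_x)v=Y-A(1+v_\th)$, that is,
\begin{equation}\label{fixv}
v=-T(A+Av_\th),\qquad Y=\av{A+Av_\th}.
\end{equation}
This too has a unique formal solution. Taking $\zeta=0$ we obtain
$\tilde W,\tilde\Theta,\tilde\Omega$, and the recursion shows that their
coefficients are real analytic on $\cP$.

For any series $\tilde f$ on $\cP$, define its \emph{shift} at $c$ by
\[
\tilde f^\zeta(\th,x)=\tilde f(c+\e\zeta,\th,\tau_c(x))
:=\sum_\beta\frac{(\e\zeta)^\beta}{\beta!}\,
\partial_c^\beta\tilde f(c,\th,\tau_c(x)).
\]
The shifts of $\tilde W,\tilde\Theta,\tilde\Omega$ solve the same differential
equations, with $\av W|_{x=0}=c+\e\zeta$. By uniqueness,
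\begin{equation}\label{shift}
\tilde W^\zeta=c+\e U(\zeta),\qquad
\tilde\Theta^\zeta=\th+v(\zeta),\qquad
\tilde\Omega^\zeta=\omega_*(1+\e Y(\zeta)).
\end{equation}

\subsection{An algebra of Borel transforms}
Fix a compact set $K\subset\cN$ and a compact interval $\cT'\subset\cT$ with $0$
in its interior. For $c\in K$ let $X$ be the interior of $x_c(\cT')$. The length
of $X$ is bounded on $K$, and there is $\delta>0$ such that the
$2\delta$-neighbourhood of $X$ lies in $x_c(\cT)$ for all $c\in K$. We treat
three cases together:
\[
\begin{array}{llll}
\text{case (H):}&g=1,&L=\infty,&\Lambda=1;\\
\text{case (D):}&g=(g_0*e^{-|\cdot|})/\|g_0\|_{L^1},&L=\infty,&\Lambda=1;\\
\text{general case:}&g=1,&1\le L<\infty,&\Lambda=L.
\end{array}
\]
In each case $0<g\le1$ and $g(y+y')\le e^{|y'|}g(y)$. In case (D), $\int g=2$.
The letter $\cC$ denotes constants independent of $c\in K$, of $L$, and of the
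parameters $\nu,R,N$ introduced below.

We have $|b|\le\cC g(\Im x)$ when $\Re x$ is within $\delta$ of $X$. In case (D)
this follows from the mean value property on discs of radius $\delta$, and
otherwise it is part of (A). Now halve $\rho$ and use Cauchy's estimates. For
$\Re x\in X$, and with $|z|,|z'|,|w-c|,|\Im\th|,|\e|<\rho$, we get
\begin{equation}\label{coef}
\begin{gathered}
|\omega[z,z']|+|a|\le\cC,\\
|b^0[z,z']|+|b^1|+|\partial_\th q_0|+|\partial_xq_0|\le\cC g(\Im x).
\end{gathered}
\end{equation}

Consider the convex open set
\[
\Delta=\{(x,t)\in\CC^2:\ \Re x\pm\Im t\in X,\ \ \pm\Im t\in X,\ \
|\Im x|+|\Re t|<L\},
\]
where both signs are required. If $(x,t)\in\Delta$, then $\Delta$ contains
$(0,t)$ and $(\Re x,t)$. It also contains
\begin{equation}\label{char}
(x+i\sigma t/k,\ \sigma't)\qquad\text{for }\sigma,\sigma'\ge0,\quad
\sigma+\sigma'\le1,\quad k\in\mathbb Z\setminus\{0\}.
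\end{equation}

For $\nu\ge2$ put
\[
\mu(r)=\frac{\nu e^{\nu r}}{8(1+\nu r)^2}\qquad(r\ge0).
\]
Splitting the convolution integral at its midpoint, and using
$8(1+y)^2e^{-y/2}\le30$ for $y\ge0$, we find
\begin{equation}\label{mu}
\mu*\mu\le\mu,\qquad e^{r}\le e^{\nu r/2}\le\frac{30}{\nu}\,\mu(r).
\end{equation}

Let $f=\sum_k(f_k(x),F_k(x,t))e^{ik\th}$ be a Fourier series of pairs, with
$F_k$ holomorphic on $\Delta$ and $f_k$ holomorphic on $\{x:(x,0)\in\Delta\}$.
For $\gamma=1$ or $\gamma=g$ let $\fA_\gamma$ be the Banach space of those $f$
for which
\[
\|f\|_\gamma=\sum_ke^{\rho|k|/2}\Big(\sup\frac{|f_k(x)|}{\gamma(\Im x)}
+\sup_\Delta\frac{|F_k(x,t)|}{\gamma(\Im x)\,\mu(|t|)}\Big)<\infty .
\]
We write $\fA=\fA_1$ and $\|\cdot\|=\|\cdot\|_1\le\|\cdot\|_g$. We identify $f$
with the formal series whose constant term is $\sum f_ke^{ik\th}$ and whose
Borel transform is $\sum F_ke^{ik\th}$. Since $\Delta$ is connected, $f$ is
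determined by this series for real $\th$ and $x$. Each coefficient of the series
depends continuously on $f$, by Cauchy's formula.

\begin{Lemma}\label{alg}
The following statements hold, the operations being those on formal series.
\begin{enumerate}
\item[(a)] $\|fh\|_\gamma\le\|f\|\,\|h\|_\gamma$ and $\|\e\|\le30/\nu$.
\item[(b)] Let $\Phi(z,\th,x)$ be holomorphic, periodic in $\th$, and bounded by
$\cC\gamma(\Im x)$ for $|z|<\rho$, $|\Im\th|<\rho$, $\Re x\in X$. If
$z_j\in\fA$ have no constant term and $\|z_j\|\le\rho/2$, then
$\|\Phi(z)\|_\gamma\le\cC$, and $\Phi(z)$ depends holomorphically on the $z_j$.
\item[(c)] $\|Tf\|_\gamma\le\|\partial_\th Tf\|_\gamma
\le30\nu^{-1}\|f\|_\gamma$.
\item[(d)] In case {\rm(D)} and in the general case,
$\|\int_0^xf\,dx'\|\le\cC\Lambda\|f\|_g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The product of pairs is $(f,F)(h,H)=(fh,\,fH+hF+F*H)$, with convolution
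along $[0,t]$, and $\bor\e=1$. Apply \eqref{mu}.

(b) Expand $\Phi=\sum\Phi_{\beta k}(x)z^\beta e^{ik\th}$. Then
$|\Phi_{\beta k}|\le\cC\gamma\rho^{-|\beta|}e^{-\rho|k|}$, so by (a) the series
converges normally in $\fA_\gamma$. Its sum is the formal substitution, because
the coefficients of the powers of $\e$ are continuous functionals.

(c) For $k\ne0$, the $k$-th mode of $Tf$ is
$(ik)^{-1}\e\sum_n(i\e\partial_x/k)^n$ applied to the $k$-th mode of $f$. It has
no constant term. By Taylor's formula its Borel transform is
\begin{equation}\label{T}
\frac1{ik}\Big(f_k(x+it/k)+\int_0^tF_k(x+it'/k,\,t-t')\,dt'\Big).
\end{equation}
By \eqref{char} this is holomorphic on $\Delta$. Since
$\gamma(\Im(x+it'/k))\le e^{|t'|}\gamma(\Im x)$, \eqref{mu} bounds it by
\[
\frac{30}{|k|\nu}\,\gamma(\Im x)\,\mu(|t|)
\Big(\sup\frac{|f_k|}{\gamma}+\sup\frac{|F_k|}{\gamma\mu}\Big).
\]
The factor $1/|k|$ absorbs the derivative in $\th$.

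(d) Integrate at fixed $t$ from $0$ to $\Re x$ and then to $x$. This path stays
in $\Delta$, and the integral of $g$ along it is at most $\cC\Lambda$.
\end{proof}

\subsection{Solution of the fixed-point problem}
We use an elementary case of the Earle--Hamilton theorem \cite{EH}.

\begin{Lemma}\label{EH}
A holomorphic map from the open unit ball of a complex Banach space into the
closed ball of radius $1/4$ has a unique fixed point. If the map depends
holomorphically on parameters, so does the fixed point.
\end{Lemma}

\begin{proof}
By Cauchy's estimate the derivative has norm at most $1/3$ on the smaller ball.
The iterates of $0$ therefore converge, uniformly in the parameters.
\end{proof}

\begin{Proposition}\label{core}
There are constants $\cC_1$ and $R=8(1+2^m\cC_1)$, independent of $c\in K$ and
$L$, with the following property. Let $N$ be large enough, independently of $c$
and $L$, and let $\nu=N\Lambda$. Then $U,v,Y$ are holomorphic maps from
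$\{|\zeta|<R\Lambda\}$ to $\fA^m,\fA,\fA$, and
\[
\|U-\zeta\|+\|U_\th\|\le\cC_1\Lambda,\qquad
\|\e U\|\le\rho/2,\qquad\|v\|\le1,\qquad\|\e Y\|\le1 .
\]
\end{Proposition}

\begin{proof}
By \eqref{coef} there is $\cC_0\ge1$ with $\|\partial_\th q_0\|_g\le\cC_0/8$.
Let $R\ge\cC_0$, to be fixed below. Consider the Banach space of pairs $(p,q)$,
with $p\in\fA^m$ independent of $\th$, $q\in\fA_g^m$ of mean zero, and finite
norm
\[
\max\big(\|p\|/(8R\Lambda),\ \|q_\th\|_g/\cC_0\big).
\]
Note that $\|q\|\le\|q_\th\|_g$. On the unit ball we have $\|u\|\le9R\Lambda$.
Hence $\e u$, $\e p$ and $\e$ have norms at most $270R/N$, which is less than
$\rho/2$ for large $N$. By Lemma~\ref{alg}(a),(b), together with \eqref{coef}
and \eqref{G},
\begin{equation}\label{ABG}
\|A\|+\|B\|_g\le\cC R\Lambda,\qquad\|G\|_g\le\cC .
\end{equation}
The bound on $G$ does not involve $R$.

Let $(p^*,q^*)$ be the right-hand sides of \eqref{fix}. They are holomorphic in
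$(p,q,\zeta)$. Lemma~\ref{alg}(c) gives
\[
\|q^*_\th\|_g\le\cC_0/8+\cC R\Lambda/\nu=\cC_0/8+\cC R/N .
\]
Also $\|p^*-\zeta\|\le\cC_2\Lambda$, with $\cC_2$ independent of $R$ and $N$.
This follows from Lemma~\ref{alg}(d), except in case (H), where $p^*=\zeta$ by
\eqref{G0}.

Put $\cC_1=\cC_2+2\cC_0$ and $R=8(1+2^m\cC_1)$, and then take $N$ large. For
$|\zeta|<R\Lambda$ we obtain $\|p^*\|\le2R\Lambda$ and
$\|q^*_\th\|_g\le\cC_0/4$, so Lemma~\ref{EH} applies. The fixed point is a
formal solution of \eqref{fix}. It is therefore $U(\zeta)$, and it satisfies the
stated bounds.

By \eqref{ABG}, the operator $h\mapsto\partial_\th T(Ah)$ on $\fA$ has norm at
most $\cC R/N\le1/2$. The equation $v_\th=-\partial_\th T(A+Av_\th)$ is thus
solved by a Neumann series, holomorphic in $\zeta$, with
$\|v\|\le\|v_\th\|\le1$. Finally $\|\e Y\|\le60\|A\|/\nu\le\cC R/N\le1$.
\end{proof}

\subsection{Return to the differential equation}
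From now on $R$ and $N$ are fixed, and constants may depend on them. Suppose
$L=\infty$. For real $\th$, $x\in X$ and $\la>\nu$, the Borel sum $\ss f$ of
$f\in\fA$ satisfies $|\ss f|\le\|f\|$, since $\int_0^\infty
e^{-\nu r}\mu(r)\,dr=1/8$. The Laplace transform turns convolutions into
products, so $\ss$ is a continuous algebra homomorphism. In particular it
commutes with substitution into convergent power series.

\begin{Lemma}\label{sum}
Let $\tilde f$ have real analytic coefficients on $\cP$. Suppose that for all
$K,\cT',L$, with $\nu=N\Lambda$, the map $\zeta\mapsto\tilde f^\zeta\in\fA$ is
holomorphic on a polydisc $|\zeta|<r$, $r\ge1$, and is bounded independently of
$c\in K$ and $L$.

Then $\tilde f$ and its derivatives are of Gaussian type in the general case,
and Borel summable in cases {\rm(H)} and {\rm(D)}. In the latter cases the sum
$f$ is smooth and may be differentiated term by term. Moreover
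\begin{equation}\label{taylor}
f(c+\e\zeta,\th,\tau)=(\ss\tilde f^\zeta)(\th,x_c(\tau))
\end{equation}
for real $\zeta$ with $|\zeta|<r$ and small $\e$, locally uniformly for $c$ and
$\tau$ in the interiors of $K$ and $\cT'$.
\end{Lemma}

\begin{proof}
Let $(c,\th,\tau,\Im t)$ range over a compact subset of $\{|\Im t|<d\}$. The
four points $x_c(\tau)\pm\Im t$ and $\pm\Im t$ lie in $x_c(\cT)$. By compactness
we can choose $K$ and $\cT'$ so that they lie in $X$, with a uniform margin. In
the general case take $L=|t|+2$. Then $\Delta$ contains a bidisc of fixed radius
about $(x_c(\tau),t)$, on which
\[
|\bor\tilde f^\zeta|\le\cC\nu e^{\nu(|t|+1)}
\qquad(|\zeta|<1,\ |\Im\th|<\rho/2).
\]
Different choices give the same continuation, because the sections of $\Delta$
at fixed $x$ are convex and contain $t=0$. We have
\[
\e^{|\beta|}\partial_c^\beta\tilde f(c,\th,\tau)
=\partial_\zeta^\beta\tilde f^\zeta(\th,x_c(\tau))\big|_{\zeta=0},
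\]
and division of a series by $\e$ corresponds to $\partial_t$ on its Borel
transform. Cauchy's estimates in $\zeta,\th,x,t$ therefore give the same bound,
with another $\cC$, for each derivative of $\tilde f$. Since $\nu=N(|t|+2)$ in
the general case and $\nu=N$ otherwise, the first assertion follows.

Assume now (H) or (D). Let $z$ denote a point of $\cP$, let $e_j$ be a
coordinate vector, and put $F=\bor\tilde f$ and $F_j=\bor\partial_j\tilde f$.
For $z$ near a given point, the functions $F_j(z,\cdot)$ form a normal family on
a fixed strip, and their Taylor coefficients at $0$ are continuous in $z$. Hence
$F_j$ is continuous in $(z,t)$. The identity
\[
F(z+he_j,t)-F(z,t)=\int_0^hF_j(z+\sigma e_j,t)\,d\sigma
\]
holds because both sides are holomorphic in $t$ and have the same Taylor series.
By dominated convergence, $\partial_jf$ is the sum of $\partial_j\tilde f$ for
$\la>\nu$. The argument can be repeated for higher derivatives.

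Finally, let $\varphi(\sigma)=f(c+\sigma\e\zeta,\th,\tau)$ for $0\le\sigma\le1$.
By what has just been proved, $\varphi^{(n)}(\sigma)$ is the $n$-th derivative
at $\xi=0$ of $\ss\tilde f^{\xi\zeta}$, the shift being taken at the base point
$c+\sigma\e\zeta\in K$. So $|\varphi^{(n)}|\le\cC n!(|\zeta|/r)^n$ on $[0,1]$.
Thus $\varphi(1)$ is the sum of the Taylor series of $\varphi$ at $0$, which is
\eqref{taylor}.
\end{proof}

By \eqref{shift} and Proposition~\ref{core}, Lemma~\ref{sum} applies to
$\tilde W$ and $\tilde\Theta-\th$, with $r=R\Lambda$. It also applies to the
quotient of $\tilde\Omega$ by the frequency in \eqref{sys}. Indeed the shift of
this quotient is $(1+\e Y)/\omega_c(c+\e\zeta,x)$, and
$\|\omega_c(c+\e\zeta,x)-1\|\le1/2$ for large $N$. This proves the assertions on
Borel transforms.

Under (H) or (D), summation commutes with products, derivatives, means, and
substitution into $\omega,a,b$. The sums therefore satisfy \eqref{eqW} and
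\eqref{eqTh}. They are real, and $W-c$ and $\Theta-\th$ are $O(\e)$ in $C^1$ on
compact sets. So for small $\e$ the second equation in \eqref{gen} defines a
function $\th(\tau)$. Differentiating it and using \eqref{eqTh} gives
$\th'=\la\omega+a$, and then \eqref{eqW} gives $w'=b$.

Conversely, let a solution pass through $(w,\th,\tau_0)$ with $w\in K$. The
equation $W(c,\th,\tau_0)=w$ has a unique root $c=w+O(\e)$ in a fixed small ball
about $w$, by the contraction principle. Choose $\phi$ so that \eqref{gen} holds
at $\tau_0$. By uniqueness for \eqref{sys}, the solution is \eqref{gen}. This
proves Theorem~\ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}

We invert $U$ inside the algebra. By Proposition~\ref{core}, the Taylor
coefficient of $\zeta^\beta$ in $U(\zeta)-\zeta$ has norm at most
$\cC_1\Lambda(R\Lambda)^{-|\beta|}$. We may therefore substitute for $\zeta$ any
$Z\in\fA^m$ with $\|Z\|<R\Lambda/2$, and
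\[
\|U(Z)-Z\|\le2^m\cC_1\Lambda .
\]
By \eqref{shift} the coefficient of $\zeta^\beta$ in $U$ is
$O(\e^{|\beta|-1})$. So the substituted series also converges formally, and
$c+\e U(Z)$ is the formal composition $\tilde W(c+\e Z,\th,\tau_c(x))$.

For $|\eta|<1$, the holomorphic map $Z\mapsto\eta-(U(Z)-Z)$ sends the ball of
radius $R\Lambda/2$ into the ball of radius
$(1+2^m\cC_1)\Lambda=R\Lambda/8$. Lemma~\ref{EH} gives $Z(\eta)$, holomorphic in
$\eta$, with $U(Z(\eta))=\eta$. By uniqueness of the formal inverse,
\[
\tilde J^\eta=c+\e Z(\eta).
\]
This is bounded in $\fA^m$, so Lemma~\ref{sum} applies to $\tilde J$.

For $\tilde\cI$, decrease $\rho$ at the outset so that $\alpha_0,\alpha_1$ are
holomorphic and bounded for $|w-c|,|\Im\th|,|\e|<\rho$ and $c\in K$. Then
\[
\tilde\cI^\zeta=\av{\alpha_0(c+\e U,\th,\e)
+\alpha_1(c+\e U,\th,\e)\cdot\e U_\th}\big|_{x=0}.
\]
Restriction to $x=0$ does not increase the norm of $\fA$, because
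$(0,t)\in\Delta$ whenever $(x,t)\in\Delta$. By Lemma~\ref{alg} and
Proposition~\ref{core}, $\tilde\cI^\zeta$ is holomorphic and bounded for
$|\zeta|<R\Lambda$. Substituting $Z(\eta)$ for $\zeta$, as above, gives
$(\tilde\cI\circ\tilde J)^\eta$. So Lemma~\ref{sum} applies to $\tilde\cI$ and
to $\tilde\cI\circ\tilde J$.

Now assume (H) or (D), and take the base point $c=w$. The sum of $\tilde J$ is
$J=w+\e\zeta_0$, where $\zeta_0=\ss Z(0)$ is real and $|\zeta_0|\le R/8$. Since
$\ss$ is a continuous homomorphism, \eqref{taylor} gives
\[
W(J,\th,\tau)=w+\e\,(\ss U(\zeta))\big|_{\zeta=\zeta_0}
=w+\e\,\ss\big(U(Z(0))\big)=w .
\]
The map $c\mapsto W$ is injective on small balls. Hence $J=c$ along the solution
\eqref{gen}. In the same way, the sum of $\tilde\cI\circ\tilde J$ is $\cI(J)$,
where $\cI$ is the sum of $\tilde\cI$. Applying $\ss$ to \eqref{loop} identifies
$\cI(c)$ with the loop integral in the statement.\qed

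\section{Proof of Corollary \ref{Cor}}

A prime on a function of $\tau$ denotes $d/d\tau$.

(a) Put $\chi=\kappa^{-1/(2n+2)}$, $\psi=\chi Q$ and $\e\psi_s=P/\chi$. In the
time $\tau$ the Hamiltonian is
\[
\la\Big(\frac{P^2}2+\frac{Q^{2n}}{2n}\Big)-\frac{\chi'}{\chi}\,PQ .
\]
Pass to the action--angle variables of the expression in parentheses, which are
real analytic for $w>0$. The frequency $\omega(w)$ does not depend on $\tau$, so
$x_c=\omega(c)\tau$. Conditions (A) and (H) follow at once.

(b) and (c). In case (b) put $\psi=Q$ and $\e\psi_s=\kappa P$, and let
\[
h=P^2/2-\cos Q,\qquad\mathcal E=P\partial_P .
\]
In case (c) put $\psi=s^{1/2}Q$ and $\e\psi_s=s^{3/4}P$, and let
\[
h=P^2/2+Q-2Q^3,\qquad
\mathcal E=\tfrac25Q\partial_Q+\tfrac35P\partial_P,\qquad\kappa=\tau .
\]
In both cases $(Q,P)$ moves along the vector field
$\la(h_P\partial_Q-h_Q\partial_P)-(\kappa'/\kappa)\mathcal E$, and
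$\operatorname{div}\mathcal E=1$. The function $h$ has a nondegenerate minimum
at $P=0$ and $Q=0$, respectively $Q=-1/\sqrt6$.

Near such a minimum the Birkhoff normal form converges (see \cite{Vey}). That
is, there are analytic canonical coordinates
$(\sqrt{2j}\sin\th,\sqrt{2j}\cos\th)$ in which $h=E(j)$, with $E$ analytic at
$0$ and $\omega_0=E_j(0)>0$. With $w=\kappa j$ the equations are
\[
\th'=\la E_j(j)-\frac{\kappa'}{\kappa}\,\mathcal E\th,\qquad
w'=\kappa'\,(j-\mathcal Ej),\qquad j=w/\kappa .
\]
From $\operatorname{div}\mathcal E=1$ we get $\partial_\th a+\partial_wb=0$ and,
by the divergence theorem, $\av{\mathcal Ej}=j$. This gives (H).

The field $\mathcal E$ is analytic in the new coordinates. So for some $j_0>0$
the functions $\mathcal Ej$ and $j\,\mathcal E\th$ are holomorphic in
$(\sqrt j,\th)$ and $O(|j|^{1/2})$, for $|j|<j_0$ and $|\Im\th|<1$. Thus
\[
|a|\le\cC|\kappa'|\,|\kappa w|^{-1/2},\qquad
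|b|\le\cC|\kappa'|\,|w/\kappa|^{1/2}.
\]
For (A) it remains to continue $\tau_c$ to $S_c$, keeping $c/\kappa$ small and
$\kappa'$ bounded. The function $\tau_c$ solves an autonomous holomorphic
equation. It is therefore enough to solve, for all real $y$ and from any real
initial value $\tau_0\in\cT$, the equation on the vertical lines of $S_c$:
\[
\frac{d\tau}{dy}=\frac{i}{E_j(c/\kappa(\tau))}.
\]

In case (b), for small $c$ we have $d\,\Im\tau/dy\ge1/(2\omega_0)$. As
$E_j(c/\kappa_\infty)$ is real, we also have
$|d\,\Re\tau/dy|\le\cC c\,g_0(\Im\tau)$. The total variation of $\Re\tau$ is
thus $O(c)$. For small $c_0$ the solution exists for all $y$ and stays in a
fixed smaller strip, where $\kappa'$ is bounded.

In case (c), choose $c_0$ so small that $|\omega_0/E_j(j)-1|\le1/2$ for
$|j|\le4c_0<j_0$. Let $\tau^*=\tau_0+iy/\omega_0$. As long as
$|\tau|\ge\tau_1/4$ we have $|\tau-\tau^*|\le|y|/(2\omega_0)\le|\tau^*|/2$, and
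so $|\tau|\ge\tau_1/2$. The solution therefore exists for all $y$ and satisfies
this last bound.

In both cases (A) holds, with $\rho$ small compared with $\inf\cN$. The square
root of $w/\kappa$ is single valued because $S_c$ is simply connected.\qed

\section{Discussion of singularities and growth of the Borel transforms}
\label{sing}

We first look at the width of the strip. Take $\cH=\la w+h(\tau)\cos\th$. Then
$\tilde W=c+T(h\sin\th)$, and \eqref{T} gives
\[
\bor\tilde W=-\tfrac12\big(e^{i\th}h(\tau+it)+e^{-i\th}h(\tau-it)\big).
\]
This continues to $|\Im t|<d$ for all $\th$ if and only if $h$ continues to the
vertical strip of half-width $d$ about $\tau$. Analyticity in the strip is thus
necessary in this example. If $h$ is bounded in the strip and singular at the
endpoint of $\cT$ nearest to $\tau$, the series diverges, and the width in
Remark~\ref{local} is attained. The same holds for $\tilde J$, since
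$\tilde J-w=-(\tilde W-c)$ here.

Condition (H) has a subtler role. The identity \eqref{G0} prevents the cylinders
from drifting as $\Im x\to\pm\infty$. With further slow variables they can drift
at a rate $O(\e)$, and this alone can destroy summability.

\begin{Proposition}\label{sharp}
Let $h(Q)=1/(i-Q)$, and consider
\[
\cH=\la I+\e P+\Re\big(e^{i\th}h(Q)\big)
=\la I+\e P+\frac{\sin\th-Q\cos\th}{1+Q^2},
\]
with canonical pairs $(I,\th)$ and $(P,Q)$, and with $w=(I,P,Q)$. This system
has the form \eqref{sys} and satisfies {\rm(A)} with $\cT=\RR$. At $Q=0$,
$\th=\pi/2$, the Borel transform of Kruskal's invariant is at least $e^{t^2/4}$
for all real $t$.
\end{Proposition}

\begin{proof}
We have $\th'=\la$ and $Q'=\e$, while $I'$ and $P'$ have mean zero. The
coefficients do not depend on $\tau$, and (A) holds with $\rho=1/2$. Put
\[
\tilde h=\sum_{n\ge0}(i\e^2)^nh^{(n)},\qquad\text{so that}\qquad
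\tilde h-i\e^2\partial_Q\tilde h=h .
\]
Substitution in \eqref{eqW} shows that the $Q$ and $I$ components of $\tilde W$
are
\[
\tilde W_Q=c_Q+\e\tau,\qquad
\tilde W_I=c_I-\e\,\Re\big(e^{i\th}\tilde h(\tilde W_Q)\big).
\]
As $\tilde W_Q$ does not depend on $\th$, the form $\alpha=I\,d\th+P\,dQ$ gives
$\tilde\cI(c)=c_I$. Kruskal's invariant is therefore
$I+\e\,\Re(e^{i\th}\tilde h(Q))$. At $Q=0$, $\th=\pi/2$ it equals
$I+\sum_nn!\,\e^{2n+1}$. Its Borel transform is
\[
\sum_{n\ge0}\frac{n!}{(2n)!}\,t^{2n}\ge
\sum_{n\ge0}\frac{t^{2n}}{4^nn!}=e^{t^2/4}.\qedhere
\]
\end{proof}

The same computation applies to $\tilde W_I$ at $c_Q=\tau=0$. So the Gaussian
bound in Theorems~\ref{T1} and~\ref{T2} has the best possible exponent, and (H)
cannot be extended to Hamiltonian systems with more degrees of freedom. We make
no claim about the continuation of the Borel transforms beyond the strip.

\end{document}
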